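\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\title{\it Divisibility sequences and the orders of Ribet points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\ord}{\mathrm{ord}}

\begin{document}
\maketitle

\noindent
Let $B$ be either a smooth connected curve over an algebraically closed field $k$ of characteristic $0$ (the {\it geometric case}), or a dense open subset of the spectrum of the ring of integers of a number field (the {\it arithmetic case}). Let $K$ be its function field. Let $\cG$ be a separated commutative group scheme, locally of finite type over $B$, with connected generic fibre $G$, for instance a N\'eron model. If $P\in\cG(B)$ has infinite order, the pull-back of the zero section by $nP$ is an effective divisor $D_{nP}$ on $B$. We call $P$ {\it dense} if $\Z P$ is Zariski-dense in $G$.

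For $B=\Spec\,\Z$, Silverman conjectured (\cite{Si2}, Conjecture 10) that if $G$ is semi-abelian of dimension $\geq 2$ and $P$ is dense, then
$$D_{nP}=D_P\quad\hbox{for infinitely many } n\geq 1 .$$
For $G=\G_m^2$, this is the conjecture of Ailon and Rudnick \cite{AR} on $\gcd(a^n-1,b^n-1)$. Here is what is known, and what this note adds.

\medskip
i) In the geometric case, the conjecture is known for $\G_m^2$ \cite{AR}, for products of two elliptic curves \cite{Si1}, \cite{GHT}, and, when $k=\Qb$, for all {\it split} semi-abelian varieties, by Barroero, Capuano and Turchet \cite{BCT}. These proofs show that $P$ takes only finitely many torsion values. As pointed out in \cite{BCT}, the Ribet sections of \cite{Be} rule out this approach for non-split groups. That case is left open there, and again in \cite{N1}, where a later treatment is announced. In Section 1, we prove the geometric conjecture for {\it all} commutative groups, split or not, and even with a unipotent part.

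\smallskip
ii) In the arithmetic case, the first examples were found recently by Nguyen-Dang \cite{N1}. He translates a Ribet point by a root of unity, so that a fixed integer $>1$ divides the order of almost every reduction. No such integer exists for the untranslated point. In Section 2, we prove the conjecture for all Ribet points on surfaces, translated or not. We also determine the orders of the reductions of the untranslated point, and find that the set of $n$ with $D_{nP}=D_P$ can have density zero. The general arithmetic conjecture, including that of Ailon and Rudnick, remains open.

\smallskip
iii) One step of Section 1 rests on a theorem stated over $\Qb$. The Appendix transfers it to an arbitrary field of constants of characteristic $0$.

\section{Silverman's conjecture over function fields ...}

For an imaginary quadratic field $F$, let $\Sigma_F$ be the set of squarefree positive integers all of whose prime factors are inert in $F$. We will see that a Ribet section, although it has infinitely many torsion values, has only finitely many whose order lies in $\Sigma_F$, where $F$ is its field of complex multiplication. This leads to:

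\begin{Theorem}
In the geometric case, assume that $\dim G\geq 2$ and that $P$ is dense. Then there are an imaginary quadratic field $F$ and an integer $N\geq 1$ such that
$$D_{nP}=D_P\quad\hbox{for every } n\in\Sigma_F \hbox{ prime to } N .$$
In particular, this equality holds for a set of primes $n$ of lower density at least $1/2$.
\end{Theorem}

We begin with some reductions, valid in the geometric and in the arithmetic case. For a closed point $v$ of $B$, let $d_v(P)\leq\infty$ be the order of $P(v)$ in the fibre $\cG_v$, and put
$$\Omega(P)=\{\,d_v(P)\ :\ 1<d_v(P)<\infty\,\}.$$
Since $P$ has infinite order, each finite value of $d_v(P)$ is taken at only finitely many $v$. The following lemma is standard, cf. \cite{BCT}, \cite{N1}.

\begin{Lemma}
If $D_{nP}=D_P$, no element of $\Omega(P)$ divides $n$. The converse holds if $n$ is invertible at all points of $D_P$, which is automatic in the geometric case.
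\end{Lemma}

\noindent
Indeed, a point $v$ outside $D_P$ has $d_v(P)>1$, and it lies in $D_{nP}$ if and only if $d_v(P)$ divides $n$. If $v$ has multiplicity $i\geq 1$ in $D_P$, then $P$ defines a non-zero element of the kernel of $\cG(\cO_v/\mathfrak m_v^{i+1})\to\cG(\cO_v/\mathfrak m_v^{i})$. This kernel is a vector space over the residue field. So if $n$ is invertible at $v$, the multiplicity of $v$ in $D_{nP}$ is again $i$.

\medskip
We say that $P$ has property $(*)_F$ if {\it the set $\Omega(P)\cap\Sigma_F$ is finite}. This property has three formal features.

\smallskip
\noindent
$\bullet$ {\it It implies the conclusion of Theorem 1.} Let $N$ be the product of the elements of $\Omega(P)\cap\Sigma_F$ and, in the arithmetic case, of the residue characteristics of the points of $D_P$. If $n\in\Sigma_F$ is prime to $N$, every divisor of $n$ lies in $\Sigma_F$ and is prime to $N$, so it is not in $\Omega(P)$. Now apply Lemma 1.

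\smallskip
\noindent
$\bullet$ {\it It depends only on the pair $(G,P)$ over $\overline K$.} Any model of $G$ of finite type becomes an open subgroup scheme of $\cG$ over a dense open subset of $B$. Removing finitely many points of $B$ changes $\Omega(P)$ by a finite set, and passing to a finite cover of $B$ does not change it. We will make such changes without comment.

\smallskip
\noindent
$\bullet$ {\it It can be tested on a homomorphic image.} Let $h:G\to G'$ be a homomorphism over $\overline K$ such that $P'=h(P)$ has infinite order and has property $(*)_F$. For almost all $v$, $d_v(P')$ divides $d_v(P)$. So if $d_v(P)$ lies in $\Sigma_F$, then so does $d_v(P')$, and this leaves only finitely many $v$. Hence $P$ has property $(*)_F$.

\bigskip
We now recall Ribet sections. They originate in \cite{JR}, and were studied in families in \cite{Be}, \cite{BE}. Let $E$ be an elliptic curve over a base scheme $S$, identified with its dual. Let $\mathcal P$ be the Poincar\'e $\G_m$-torsor on $E\times_S E$. For $x\in E(S)$, the restriction of $\mathcal P$ to $E\times\{x\}$ is an extension $G_x$ of $E$ by $\G_m$. Let $f$ be an endomorphism of $E$ such that $\Z[f]$ is an order of discriminant $-\Delta$ in an imaginary quadratic field $F$. Put $\delta=f-\bar f$, so that $\delta^2=-\Delta$. We use the following two results of Bertrand and Edixhoven (\cite{BE}, Propositions 3.1 and 3.3), which hold over any base.

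\smallskip
(R1) {\it The restriction of $\mathcal P$ to the curve $\{(\delta x,x)\}$ has a unique section $r_f$ with value $1$ at the origin.} So, $r_f(x)$ is a point of $G_x$ above $\delta x$.

\smallskip
(R2) {\it If $mx=0$, then $m\,r_f(x)=e_m(fx,x)$ in $\G_m\subset G_x$, where $e_m$ is the Weil pairing.}

\smallskip
\noindent
By uniqueness, $r_f$ commutes with base change, and $r_{bf}=b\,r_f$ for every integer $b\neq 0$. Our proofs turn on the following formula for the order of $r_f(x)$.

\begin{Proposition}
Let $S$ be the spectrum of a field of any characteristic, let $x\in E(S)$ be a torsion point, and let $d$ be the order of $r_f(x)$. Then $d$ divides the cardinality of the module $\Z[f]\,x$, and the quotient divides $\Delta$. In particular, $\ord_\ell(d)$ is even for every prime $\ell\nmid\Delta$ which is inert in $F$.
\end{Proposition}

Let us grant this for the moment, and deduce Theorem 1. First, let $E$ and $f$ be defined over $K$, and let $q\in E(K)$ have infinite order. Then
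\begin{equation}\label{star}
\hbox{\it the point $r_f(q)\in G_q(K)$ has property $(*)_F$,}
\end{equation}
in the geometric and in the arithmetic case. Indeed, we may assume that $E$, $f$ and $q$ extend to $B$, and the value of $r_f(q)$ at $v$ is then $r_f(q(v))$. Suppose that its order $d$ lies in $\Sigma_F$. Then $\delta q(v)$ is a torsion point, hence so is $q(v)$. Each prime factor of $d$ is inert and occurs with exponent $1$, so it divides $\Delta$ by Proposition 1. Thus $d$ divides $\Delta$, which proves (\ref{star}).

\medskip
Now let $(G,P)$ be as in Theorem 1. We must find an $F$ for which $(*)_F$ holds. Over $\overline K$, the group $G$ is an extension of an abelian variety $A$ by a product of copies of $\G_m$ and $\G_a$. If $\dim A\geq 2$, we pass to the quotient $A$. Otherwise, $G$ has a quotient of dimension $2$. The image of $P$ in a quotient is again dense, so there are four cases to consider. In the first three, we show that $\Omega(P)$ is finite, so that any $F$ will do. There we may assume that $k=\C$: the data descend to a countable algebraically closed field, and extending such a field of constants does not change $\Omega(P)$.

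\smallskip
(a) {\it $G$ is an abelian variety of dimension $g\geq 2$.} Gao and Habegger (\cite{GH}, Theorem 1.1; see \cite{MZ} for curves over $\Qb$) prove the following. If $X$ is an irreducible subvariety of a complex abelian scheme of relative dimension $g$, if the union of the multiples of $X$ is Zariski-dense in the scheme, and if torsion points are Zariski-dense in $X$, then $\dim X\geq g$. Applied to the curve $X=P(B)$, this shows that $\Omega(P)$ is finite.

\smallskip
(b) {\it $G$ is linear of dimension $2$.} If $G$ has a factor $\G_a$, the corresponding coordinate of $P$ is a non-zero function, which vanishes wherever $P(v)$ is torsion. If $G=\G_m^2$, the closure of the image of $B$ under $P$ is either a non-torsion point, or a curve which is not a torsion translate of a subgroup. Such a curve has finitely many torsion points, by the theorem of Ihara, Serre and Tate \cite{La}.

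\smallskip
(c) {\it $G$ is an extension of an elliptic curve by $\G_a$.} By Schmidt's theorem \cite{Sc}, a section of such an extension over a complex curve which takes infinitely many torsion values lies in a proper subgroup scheme. As $P$ is dense, $\Omega(P)$ is finite.

\smallskip
(d) {\it $G$ is an extension of an elliptic curve $E$ by $\G_m$.} By Proposition 2 of the Appendix, we may assume that $k=\Qb$. The Main Theorem of Bertrand, Masser, Pillay and Zannier \cite{BMPZ} says that a section with infinitely many torsion values either lies in a proper subgroup scheme, or is a Ribet section. The latter means that, after a finite base change, $E$ is constant with complex multiplication, $G=G_q$ with $q$ non-constant, and $aP=r_f(q)$ for some integer $a\neq0$ and some purely imaginary $f\neq 0$. As $P$ is dense, either $\Omega(P)$ is finite or $P$ is a Ribet section. In the second case, $aP$ has property $(*)_F$ for $F=\Q(f)$ by (\ref{star}), and hence so does $P$.

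\bigskip
To finish the proof of Theorem 1, we prove Proposition 1. Let $m$ be the order of $x$, and put $H=\Z[f]\,x=\Z x+\Z fx$. Since $m$ kills $H$, the subgroup $\Z x$ is a direct summand of $H$. We can therefore write
$$fx=cx+y,\qquad H=\Z x\oplus\Z y ,$$
with $c\in\Z$. The order $m'$ of $y$ divides $m$, and $|H|=mm'$. The points $y$ and $(m/m')x$ generate a group isomorphic to $(\Z/m'\Z)^2$. Hence $m'$ is prime to the characteristic, and these two points form a basis of $E[m']$. Since the Weil pairing is alternating, (R2) gives
$$m\,r_f(x)=e_m(fx,x)=e_m(y,x)=e_{m'}\big(y,(m/m')x\big),$$
and this is a {\it primitive} $m'$-th root of unity. So $m\,r_f(x)$ has order exactly $m'$, and $d$ divides $mm'$.

Let $\ell$ be a prime. If $\ell$ divides $m'$, it follows that $\ord_\ell(d)=\ord_\ell(m)+\ord_\ell(m')$. If $\ell$ does not divide $m'$, we project to $E$. From $d\,\delta x=0$ and $\delta^2=-\Delta$ we get $d\Delta x=0$, so that $\ord_\ell(mm'/d)=\ord_\ell(m)-\ord_\ell(d)\leq\ord_\ell(\Delta)$. Hence $|H|/d$ divides $\Delta$.

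Finally, let $\ell\nmid\Delta$ be inert in $F$. Then $\Z[f]/\ell\,\Z[f]$ is a field with $\ell^2$ elements, so every composition factor of the $\ell$-primary part of the $\Z[f]$-module $H$ has order $\ell^2$. Thus $\ord_\ell(d)=\ord_\ell|H|$ is even. \qed

\bigskip
\noindent
{\bf Remark 1}: i) The link between the order of a Ribet point and the Weil pairing is due to Edixhoven, in the appendix to \cite{Be}. He shows there that for suitable $m$, the order $m^2$ is attained at {\it some} points of order $m$. When $\delta$ is an isomorphism, a formula for the order in terms of $e_m(fx,x)$ also appears in \cite{N1}. What we need is that at an inert prime $\ell\nmid\Delta$, {\it every} point $x$ of order $\ell$ has $e_\ell(fx,x)\neq1$. This property of the pairing is familiar from the study of distortion maps \cite{Ch}.

\smallskip
\qquad ii) The density $1/2$ in Theorem 1 is best possible, by Theorem 3 below.

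\section{... and for Ribet points over number fields.}

Over a number field, $P(v)$ is a torsion point for almost all $v$, and nothing replaces the finiteness theorems used in (a)--(d). But Proposition 1 holds in every characteristic, so the last step survives.

Let us say that $P$ is {\it of Ribet type for $F$} if there is a homomorphism $h:G\to G_q$ over $\overline K$ with $h(P)=r_f(q)$. Here $E$ is an elliptic curve over $\overline K$, $f\in\End(E)$ generates $F$, and $q\in E(\overline K)$ has infinite order. The group $G$ may have any dimension $\geq 2$. On the surface $G_q$ itself, the definition covers every point having a non-zero multiple in common with $r_f(q)$, in particular $r_f(q)$ and all its torsion translates. These points are dense: since $q$ has infinite order, no elliptic curve in $G_q$ maps onto $E$, so every point of $G_q$ with non-torsion projection to $E$ is dense.

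\begin{Theorem}
In the arithmetic case, let $P$ be of Ribet type for $F$. Then there is an integer $N\geq1$ such that $D_{nP}=D_P$ for every $n\in\Sigma_F$ prime to $N$. In particular, $P$ satisfies Silverman's conjecture.
\end{Theorem}

\noindent
This follows from (\ref{star}) and the three formal features of $(*)_F$. For the untranslated point, we can describe the orders precisely. The result is a theorem of Zsigmondy type in dimension $2$.

\begin{Theorem}
In either case, assume that $(G,P)$ is isomorphic over $\overline K$ to $(G_q,r_f(q))$, where $\End(E)=\Z[f]$ is the ring of integers $\cO$ of $F$. Assume that $q$ has infinite order, and that it is non-constant in the geometric case. Then:

\smallskip
{\rm (1)} among the integers prime to $\Delta$, the set $\Omega(P)$ differs by a finite set from the set of norms of non-zero ideals of $\cO$;

\smallskip
{\rm (2)} there is an $N\geq 1$ such that, for $n$ prime to $N$, we have $D_{nP}=D_P$ if and only if $n\in\Sigma_F$;

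\smallskip
{\rm (3)} the number of $n\leq X$ with $D_{nP}=D_P$ lies between two positive constant multiples of $X/\sqrt{\log X}$, for large $X$.
\end{Theorem}

We may assume that $G=G_q$, $P=r_f(q)$, and that $E$, $f$ and $q$ extend to $B$. We first check that {\it all but finitely many non-zero ideals $\mathfrak a$ of $\cO$ occur as the annihilator of $q(v)$ for some $v\in B$.} In the arithmetic case, this is Streng's theorem on primitive divisors \cite{St}: for a non-torsion point on an elliptic curve over a number field with complex multiplication by $\cO$, all but finitely many invertible ideals are the exact annihilator of the point modulo some prime. Discarding finitely many primes loses only finitely many ideals. In the geometric case, we may assume that $E=E_0\times B$, and $q$ is then a non-constant map $B\to E_0$, with cofinite image. Since $E_0[\mathfrak a]\simeq\cO/\mathfrak a$, each $\mathfrak a$ is the annihilator of some point of $E_0$, and the claim follows.

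\smallskip
If $q(v)$ has annihilator $\mathfrak a\neq 0$, then $|\cO\, q(v)|$ is the norm $\mathrm N\mathfrak a$. When this norm is prime to $\Delta$, Proposition 1 gives $d_v(P)=\mathrm N\mathfrak a$. Conversely, suppose that $d_v(P)$ is finite and prime to $\Delta$. Then $q(v)$ is a torsion point, with annihilator $\mathfrak a$ say, and by Proposition 1, $d_v(P)$ is the prime-to-$\Delta$ part of $\mathrm N\mathfrak a$. This is again the norm of an ideal, and (1) is proved.

\smallskip
Let $N$ be divisible by $\Delta$, by the finitely many exceptional integers in (1) and, in the arithmetic case, by the residue characteristics of the points of $D_P$. Let $n$ be prime to $N$. By (1) and Lemma 1, $D_{nP}=D_P$ if and only if no divisor $d>1$ of $n$ is the norm of an ideal. Equivalently, $n$ is divisible neither by a split prime nor by the square of an inert prime, that is, $n\in\Sigma_F$. This proves (2).

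\smallskip
For (3), a lower bound is given by the elements of $\Sigma_F$ prime to $N$. For an upper bound, (1) and Lemma 1 show that if $D_{nP}=D_P$, then $n$ has no split prime factor other than those of $N$. The indicator functions of these two sets of integers are multiplicative, and each equals $1$ on a set of primes of density $1/2$. By Wirsing's theorem \cite{Wi}, both counting functions have order $X/\sqrt{\log X}$. \qed

\bigskip
Here is an example over $\Q$, the setting of Silverman's original statement. Take
$$E:\ y^2=x^3-2x,\qquad q=(2,2),\qquad f=i,\qquad F=\Q(i),\qquad \Delta=4 .$$
The point $2q$ has abscissa $9/4$, so $q$ has infinite order by the Nagell--Lutz theorem. The surface $G_q$ is defined over $\Q$, and $r_i(q)$ lies in $G_q(\Q(i))$. By (R1), its complex conjugate is $r_{-i}(q)=-r_i(q)$. So $r_i(q)$ is a rational point $P$ of the quadratic twist $G$ of $G_q$ by the automorphism $-1$ over $\Q(i)$. On the N\'eron model of $G$ over $\Z$, Theorem 3 says that {\it up to finitely many exceptions, the odd integers which occur as the order of $P$ modulo a prime are exactly the odd sums of two squares.} For a large prime $n$, we have $D_{nP}=D_P$ if and only if $n\equiv 3\pmod 4$.

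\bigskip
\noindent
{\bf Remark 2}: i) In the cases treated in \cite{BCT} and \cite{N1}, the set of $n$ with $D_{nP}=D_P$ has positive lower density. Silverman \cite{Si3} asks whether this holds for the sequences attached to powers of an algebraic integer, where $G$ is a torus. By Theorem 3, it fails for semi-abelian surfaces, both over $\Q$ and over function fields.

\smallskip
\qquad ii) In \cite{N1}, every squarefree $M$ is realized as the greatest integer dividing almost all the $d_v(P)$, for a dense point $P$ over a suitable number field. The case of arbitrary $M$ is left open there. Proposition 1 settles it, already on a surface.

Choose $F$ in which all the prime factors of $M$ are inert, and take $r=r_f(q)$ as in Theorem 3. Let $b$ be the product of the primes $\ell\mid M$ for which $\ord_\ell(M)$ is even. Let $\zeta\in\G_m\subset G_q$ be a root of unity of order $bM$, and put $P=b(r+\zeta)$, a dense point. For $\ell\mid M$ and almost all $v$, the exponent of $\ell$ is even in $d_v(r)$, while it is odd in $d_v(\zeta)=bM$. These exponents differ, so the exponent of $\ell$ in $d_v(r+\zeta)$ is the larger of the two. Hence $M$ divides $d_v(P)$. On the other hand, by Theorem 3, every large split prime $t$ equals $d_v(r)$ for some $v$, and then $d_v(P)=tM$. So the greatest integer dividing almost all the $d_v(P)$ is $M$.

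\section{Appendix: reduction to algebraic constants}

We return to case (d) of \S\,1, over an arbitrary algebraically closed field $k$ of characteristic $0$. Specialization arguments of this kind are used for abelian schemes in \cite{CMZ} and \cite{GH}. A relative Manin--Mumford theorem for complex semi-abelian schemes is given in \cite{N2}; we do not need it.

\begin{Proposition}
Let $G$ be an extension of an elliptic curve $E$ by $\G_m$ over $K=k(B)$, and let $P\in G(K)$ be dense. Then there are a curve $B_0$ over $\Qb$, an extension of an elliptic scheme by $\G_m$ over $B_0$, and a dense section $P_0$ of this extension, such that $\Omega(P)\setminus\Omega(P_0)$ is finite. In particular, if $P_0$ has property $(*)_F$, then so does $P$.
\end{Proposition}

Write $G=G_q$, and let $p\in E(K)$ be the projection of $P$. If $q$ is a torsion point, fix a homomorphism $\chi:G\to\G_m$ which is non-trivial on $\G_m$, and put $w=\chi(P)$. If $q$ has infinite order, put $w=q$. Then {\it $P$ is dense if and only if $p$ and $w$ both have infinite order.} Indeed, if $p$ has infinite order, the closure of $\Z P$ maps onto $E$. It differs from $G$ exactly when its identity component is an elliptic curve, and this happens exactly when $q$ is torsion and $\chi(P)$ is a root of unity.

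\medskip
Let $\overline B$ be the smooth completion of $B$. The N\'eron model of $E$ is a separated group scheme of finite type over $\overline B$, and $p$ extends to a section of it. We shrink $B$ so that this model is an elliptic scheme over $B$, and so that $G$, $P$ and $\chi$ extend over $B$. All these data descend to a smooth finitely generated $\Qb$-subalgebra $R$ of $k$. Put $V=\Spec\,R$. After enlarging $R$, we obtain:

\smallskip
\noindent
$\bullet$ a smooth projective family $\cX\to V$ of connected curves, which descends $\overline B$, and an open subset $\cU\subset\cX$ meeting every fibre, which descends $B$;

\smallskip
\noindent
$\bullet$ a separated commutative group scheme $\cE$ of finite type over {\it the whole of} $\cX$, which is an elliptic scheme over $\cU$, with a section $p$ over $\cX$;

\smallskip
\noindent
$\bullet$ over $\cU$, an extension $G_q$ of $\cE$ by $\G_m$, a section $P$ above $p$, and the section $w$ of $\cE$ or of $\G_m$.

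\medskip
We claim that there is a point $u\in\cU(\Qb)$ at which $p$ and $w$ both have infinite order. The data over $\cU$ are defined over a number field $L$, with a point $u_0\in\cU(L)$. Choose a finite place $\lambda$ of $L$ at which they have good reduction and $u_0$ is integral, and let $\cO_\lambda$ be the ring of integers of the completion $L_\lambda$. There is an integer $e\geq1$, depending only on $L_\lambda$, which kills the roots of unity of $L_\lambda$ and the $L_\lambda$-rational torsion of every elliptic curve over $L_\lambda$ with good reduction. The conditions $ep\neq0$ and $ew\neq0$ (written additively) define a dense Zariski-open subset of $\cU$. Using \'etale coordinates at $u_0$ and Hensel's lemma, we find a point $u\in\cU(\cO_\lambda)$ in this subset whose coordinates are algebraic over $L$. This proves the claim.

\smallskip
Let $s\in V(\Qb)$ be the image of $u$. Let $B_0$ be the fibre $\cU_s$, and let $P_0$ be the restriction of $P$ to $B_0$. The restrictions of $p$ and $w$ to $B_0$ have infinite order, so $P_0$ is dense.

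\medskip
It remains to compare the orders. In a separated commutative group scheme of finite type over a $\Q$-scheme, the kernel of multiplication by $d\geq 1$ is unramified over the base, since its fibres are \'etale. The zero section is therefore open and closed in this kernel. Consequently, {\it a section killed by $d$ has locally constant order.}

Let $v\in B(k)$ be a point where $d=d_v(P)$ is finite. It defines a point of $\cX$ above the generic point of $V$. Let $Z$ be the closure of this point, with its reduced structure. Then $dp=0$ on $Z$ and $dP=0$ on $Z\cap\cU$. Both schemes are irreducible, so the order of $p$ is constant on $Z$, and the order of $P$ is constant on $Z\cap\cU$. Since $Z\to V$ is proper and dominant, $Z$ contains a closed point $z$ of the fibre $\cX_s$.

If $z$ lies in $B_0$, then $d=d_z(P_0)$. Otherwise, $z$ is one of the finitely many points of $\cX_s\setminus B_0$, and the order of $p(v)$ equals that of $p(z)$. This order then belongs to a finite set independent of $v$. Since $p$ has infinite order, this happens for only finitely many $v$. Hence $\Omega(P)\setminus\Omega(P_0)$ is finite. \qed

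\bigskip
\noindent
{\it AMS Classification}: 11G10, 11G15, 14K15, 14L10.

\noindent
{\it Key words}: divisibility sequences, Silverman's conjecture, semi-abelian varieties, Ribet points, Weil pairing, complex multiplication.

\end{document}
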